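\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\F}{\mathbb{F}}
\DeclareMathOperator{\rev}{rev}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ind{\llbracket}{\rrbracket}

\title{Most frequent subsequences via palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Saatashvili showed that the most frequent subsequence of a long word of length $n$ on $k$ letters occurs at least $k^{(1/4+o(1))n/k}$ times, and that the constant $1/4$ is optimal as $k\to\infty$. We give a short proof of their theorem, with a slightly better lower bound. The words that show optimality are concatenations of palindromes, and their analysis needs no computer check.
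\end{abstract}

\section*{Introduction}
Erasing some letters of a word $w$ leaves a \emph{subsequence} of $w$. We write $M(v,w)$ for the number of ways to erase letters so that what is left is $v$. For instance, $M(\textsc{ana},\textsc{banana})=4$. With $[k]\eqdef\{1,\dotsc,k\}$, put
\[
  M(w)\eqdef\max_v M(v,w),\qquad M_k(n)\eqdef\min_{w\in[k]^n}M(w).
\]

These quantities were studied by Fang \cite{fang}, who showed that $M_k(n)^{1/n}$ tends to a limit, and that the limit is at least $1+1/k$. The main theorem of Bukh and Saatashvili \cite[Theorem~2]{bs} places $M_k(n)^{k/n}$ between $k^{1/4}/(C\log^2k)$ and $Ck^{1/4}$ whenever $n\geq Ck\log k$, where $C$ is an absolute constant. We prove it in the following stronger form, in which $\log$ is the natural logarithm.

\begin{theorem}\label{thm:main}
If $k\geq2$ and $n\geq5k\log k$, then
\[
  \frac{k^{1/4}}{3\sqrt{\log k}}\leq M_k(n)^{k/n}\leq 40k^{1/4}.
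\]
\end{theorem}

Most of the work in \cite{bs} goes into the upper bound. It uses eight lexicographic orders on $[t]^8$, whose properties are verified by computer, and a case analysis of the ways in which a subsequence can pass through them. We instead follow each permutation by its own reverse. No word occurs more than twice in the resulting palindrome, and the only other fact we need is that two of our palindromes usually have no common subsequence longer than $O(\sqrt k)$. Comparing all occurrences of a word with one fixed occurrence then shows that each palindrome, of length $2k$, contributes a factor of $O(\sqrt k)$.

Our permutations, and the bound on their common subsequences, are a two-dimensional version of those of Beame, Blais and Huynh-Ngoc \cite[Section~3]{bbh}; see also \cite[Section~5.3]{chairs}. Bukh and Zhou \cite[Section~5]{bz} compared two occurrences block by block in order to bound the length of twins in a word.

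For the lower bound we keep the plan of \cite{bs}: in a word a little longer than $2k$, the letters that appear three times produce three repeated subsequences, two of which can be used simultaneously. The underlying labelling argument is due to Beame and Huynh-Ngoc \cite{bh}, who extended Seidenberg's proof \cite{seidenberg} of the Erd\H{o}s--Szekeres theorem. We label the positions of the word directly, and read one of the three labels in the opposite direction. This replaces the reduction to permutations and the selection of triples in \cite{bs}.

The only result that we use without proof is Bertrand's postulate.

\section{Basic definitions}
A word $w$ has length $\abs w$ and letters $w\ind1,w\ind2,\dotsc$. Its letters in positions $x$ through $y$ form the \emph{subword} $w\ind{x,y}$, and $\rev w$ stands for $w$ read backward. An \emph{occurrence} of $v$ in $w$ is an increasing sequence of positions of $w$ that spells $v$, so $M(v,w)$ counts occurrences. The empty word has one occurrence, and hence $M(w)\geq1$ for every $w$.

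A \emph{splitting} of $v$ is a way of writing it as a concatenation $v_1\dotsb v_m$ of possibly empty words. Sorting the occurrences of $v$ in $w_1\dotsb w_m$ by the number of positions they use in each $w_i$ gives
\begin{equation}\label{eq:split}
  M(v,w_1\dotsb w_m)=\sum_{v=v_1\dotsb v_m}\ \prod_{i=1}^m M(v_i,w_i).
\end{equation}
Keeping a single term, we obtain the inequality
\begin{equation}\label{eq:super}
  M(w_1w_2)\geq M(w_1)M(w_2)
\end{equation}
from \cite{fang}. In particular, $M_k(n)$ is nondecreasing in $n$.

\section{Proof of the lower bound in Theorem~\ref{thm:main}}
A \emph{repeat} in $w$ is a pair of positions $(x,y)$ with $x<y$ and $w\ind x=w\ind y$. Repeats $(x_1,y_1),\dotsc,(x_\ell,y_\ell)$ form a \emph{chain} of length $\ell$ if $x_1<\dotsb<x_\ell$ and $y_1<\dotsb<y_\ell$.

\begin{observation}\label{obs:chain}
If $w$ has a chain of length $\ell\geq0$, then $M(w)\geq\ell+1$.
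\end{observation}
\begin{proof}
The sequences $x_1,\dotsc,x_t,y_{t+1},\dotsc,y_\ell$, for $t=0,\dotsc,\ell$, are increasing and distinct, and they all spell the same word.
\end{proof}

\begin{lemma}\label{lem:labels}
If $w\in[k]^N$ and $M=M(w)$, then $N-2k\leq M^2(1+\log M)$.
\end{lemma}
\begin{proof}
Call a position $y$ \emph{inner} if the letter $w\ind y$ appears both before and after it, and let $y^-<y<y^+$ be the nearest such appearances. At least $N-2k$ positions are inner. Give each of them three labels:
\begin{align*}
  \alpha(y)&\eqdef\text{the greatest length of a chain that ends with }(y^-,y),\\
  \beta(y)&\eqdef\text{the greatest length of a chain that ends with }(y^-,y^+),\\
  \gamma(y)&\eqdef\text{the greatest length of a chain that starts with }(y,y^+).
\end{align*}

Two inner positions $y<z$ receive different triples of labels. Indeed, $y^-\neq z^-$ and $y^+\neq z^+$, so one of the following holds, and in each case we can extend a chain by one repeat:
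\begin{itemize}[nosep]
  \item $y^-<z^-$, and then $\alpha(z)>\alpha(y)$;
  \item $y^+<z^+$, and then $\gamma(y)>\gamma(z)$;
  \item $z^-<y^-$ and $z^+<y^+$, and then $\beta(y)>\beta(z)$.
\end{itemize}

By Observation~\ref{obs:chain}, $\beta(y)\leq M$. The chain that defines $\alpha(y)$ lies in $w\ind{1,y}$. The chain that defines $\gamma(y)$, without its first repeat, lies in $w\ind{y+1,N}$. So Observation~\ref{obs:chain} and \eqref{eq:super} give
\[
  \alpha(y)\gamma(y)\leq M(w\ind{1,y})\,M(w\ind{y+1,N})\leq M.
\]
The number of possible triples is thus at most $M\sum_{\alpha=1}^M M/\alpha\leq M^2(1+\log M)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $L\eqdef\log k$, and note that $1/2<L<k$. Set
\[
  N\eqdef 2k+\lceil k/L\rceil\leq 2k(1+1/L),\qquad K\eqdef\frac{\sqrt k}{2L}\leq\sqrt k.
\]
Either $M_k(N)>k$, or Lemma~\ref{lem:labels} gives $k/L\leq(1+L)M_k(N)^2\leq 3L\,M_k(N)^2$. In both cases $M_k(N)\geq K$. A word of length $n$ contains $\lfloor n/N\rfloor$ disjoint subwords of length $N$, so $M_k(n)\geq K^{\lfloor n/N\rfloor}$ by \eqref{eq:super}. Since $n\geq5kL$, we have
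\[
  \frac kn\Bigl\lfloor\frac nN\Bigr\rfloor\geq\frac kN-\frac kn\geq\frac{1}{2(1+1/L)}-\frac1{5L}\geq\frac12-\frac1L.
\]
If $K\geq1$, then this and $K^{1/L}\leq\sqrt e$ yield
\[
  M_k(n)^{k/n}\geq\sqrt{K/e}\geq\frac{k^{1/4}}{3\sqrt L}.
\]
If $K<1$, the same inequalities hold because $M_k(n)\geq1$.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}

\subsection{Definition and properties of palindromes \texorpdfstring{$b_i$}{b\textunderscore i}}
\paragraph{Definition.}
By Bertrand's postulate, there is a prime $p$ with $\sqrt k<p\leq2\sqrt k$. Identify the alphabet with any set of $k$ points of $\F_p^2$. For an integer $i\geq1$, define
\[
  \lambda_i(x,y)\eqdef(x+iy)\bmod p\ \in\{0,1,\dotsc,p-1\}.
\]
If $i\not\equiv j\pmod p$, then a letter is determined by the values that $\lambda_i$ and $\lambda_j$ take on it. Let $\pi_i$ list the $k$ letters in nondecreasing order of $\lambda_i$, with ties broken arbitrarily, and let
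\[
  b_i\eqdef\pi_i\,(\rev\pi_i).
\]
The word that proves the upper bound is $b_1b_2\dotsb b_m$.

\paragraph{Properties.}
We need two facts about these palindromes.

\begin{proposition}\label{prop:pal}
The following hold for all $i,j\geq1$.
\begin{enumerate}[label=\alph*)]
  \item $M(b_i)\leq2$.
  \item If $i\not\equiv j\pmod p$, then every common subsequence of $b_i$ and $b_j$ has length less than $6p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Order the alphabet according to $\pi_i$. By \eqref{eq:split}, $M(v,b_i)$ is the number of ways to cut $v$ into a strictly increasing prefix and a strictly decreasing suffix. The subword between two such cuts is both strictly increasing and strictly decreasing, so it has at most one letter. Hence there are at most two such cuts.

(b) Fix an occurrence of the common subsequence in each of $b_i$ and $b_j$. Cut the subsequence where it passes the middle of $b_i$, and where it passes the middle of $b_j$. This leaves at most three parts. Within a part the letters are distinct, and both $\lambda_i$ and $\lambda_j$ are monotone. At least one of these two functions changes from each letter to the next, and each of them changes at most $p-1$ times. So a part has at most $2p-1$ letters.
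\end{proof}

\subsection{Counting occurrences of a subsequence of one palindrome}
We first treat words that fit inside a single palindrome. It is essential that the exponent in the next lemma is $r$, although there are $r+1$ palindromes.

\begin{lemma}\label{lem:one}
If $u$ is a subsequence of some $b_j$, then, for all $a\geq1$ and $r\geq0$,
\[
  M(u,b_ab_{a+1}\dotsb b_{a+r})\leq2(24p)^r.
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:pal}(a), each term in the expansion \eqref{eq:split} of the left side is at most $2^{r+1}$. It therefore suffices to show that there are at most $(12p)^r$ splittings $u=u_a\dotsb u_{a+r}$ in which every $u_i$ is a subsequence of $b_i$.

In such a splitting, $u_i$ is a common subsequence of $b_i$ and $b_j$. Call the index $i$ \emph{exceptional} if $i\equiv j\pmod p$. At most $1+r/p$ of the indices $a,\dotsc,a+r$ are exceptional. For these, $\abs{u_i}$ has at most $2k+1\leq6p\cdot p$ possible values. For the others it has at most $6p$ possible values, by Proposition~\ref{prop:pal}(b).

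Since the $r+1$ lengths $\abs{u_i}$ add up to $\abs u$, any $r$ of them determine the splitting. So we may discard one index, and we discard an exceptional one if there is any. Of the $r$ remaining indices at most $r/p$ are exceptional. As $p^{1/p}\leq2$, the number of splittings is at most $(6p)^r\,p^{r/p}\leq(12p)^r$.
\end{proof}

\subsection{Putting the pieces together}
Let $m\eqdef\lceil n/(2k)\rceil$ and $w\eqdef b_1\dotsb b_m$, and let $v$ be any subsequence of $w$. One occurrence of $v$ in $w$ gives a splitting $v=v_1\dotsb v_m$ in which every $v_j$ is a subsequence of $b_j$. We keep this splitting fixed.

Now consider an arbitrary occurrence of $v$ in $w$. For $j=0,\dotsc,m$, let $a_j$ be the index of the palindrome in which it places the last letter of the prefix $v_1\dotsb v_j$, with $a_j\eqdef1$ if this prefix is empty. Then
\[
  1=a_0\leq a_1\leq\dotsb\leq a_m\leq m,
\]
and there are $\binom{2m-1}{m}\leq4^m$ such sequences. The occurrence places $v_j$ inside $b_{a_{j-1}}\dotsb b_{a_j}$. By Lemma~\ref{lem:one}, the number of occurrences that share a given sequence is therefore at most
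\[
  \prod_{j=1}^m M(v_j,b_{a_{j-1}}\dotsb b_{a_j})\leq\prod_{j=1}^m2(24p)^{a_j-a_{j-1}}\leq2^m(24p)^{m-1}.
\]
Hence $M(w)\leq8^m(24p)^{m-1}=8(192p)^{m-1}$. Since $\abs w\geq n$, $p\leq2\sqrt k$ and $m-1\leq n/(2k)$, it follows that
\[
  M_k(n)\leq M(w)\leq8\bigl(384\sqrt k\bigr)^{n/(2k)}\leq 8\bigl(20k^{1/4}\bigr)^{n/k}.
\]
Finally, $n\geq5k\log k\geq3k$ implies $8^{k/n}\leq2$, and so $M_k(n)^{k/n}\leq40k^{1/4}$.\qed

\begin{thebibliography}{9}
\bibitem{chairs}
Y.~Afek, Y.~Babichenko, U.~Feige, E.~Gafni, N.~Linial, and B.~Sudakov.
\newblock Musical chairs.
\newblock arXiv:1208.0813, 2012.

\bibitem{bbh}
P.~Beame, E.~Blais, and D.-T.~Huynh-Ngoc.
\newblock Longest common subsequences in sets of permutations.
\newblock arXiv:0904.1615, 2009.

\bibitem{bh}
P.~Beame and D.-T.~Huynh-Ngoc.
\newblock On the value of multiple read/write streams for approximating frequency moments.
\newblock Electronic Colloquium on Computational Complexity, Report TR08-024, 2008.

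\bibitem{bs}
B.~Bukh and A.~Saatashvili.
\newblock Most frequent subsequences in a word.
\newblock arXiv:2509.22619, 2025.

\bibitem{bz}
B.~Bukh and L.~Zhou.
\newblock Twins in words and long common subsequences in permutations.
\newblock arXiv:1307.0088, 2013.

\bibitem{fang}
W.~Fang.
\newblock Maximal number of subword occurrences in a word.
\newblock In \emph{AofA 2024}, volume 302 of \emph{LIPIcs}, article 3, 2024. arXiv:2406.02971.

\bibitem{seidenberg}
A.~Seidenberg.
\newblock A simple proof of a theorem of Erd\H{o}s and Szekeres.
\newblock \emph{J. London Math. Soc.}, 34:352, 1959.
\end{thebibliography}

\end{document}
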